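\documentclass[onecolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Staggered Integrated Interleaved Codes and\\ Binary Graph Codes of Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A class of binary array codes, Staggered Integrated Interleaved (SII) codes, is introduced and applied to the correction of node erasures in undirected graphs. A code on the edges of the complete graph with $n$ nodes that survives the loss of any $\rho$ nodes has dimension at most $\binom{n-\rho}{2}$. It is shown that explicit binary SII codes come within $O(n^{2-1/400})$ of this bound for all $n$ and $\rho$, with quasi-linear encoding and decoding. For $\rho=\delta n$ the rate tends to the optimal value $(1-\delta)^2$. This settles the construction problem left open by Kopparty, Potukuchi and Sha and by Chen, Cheraghchi and Shagrithaya; the best previous explicit rate was $\max\{1-2\delta,(1-\sqrt{\delta})^4\}$. It is also shown that the result extends to hypergraphs and to all erasure patterns of bounded VC dimension, and that node errors can be corrected in polynomial time at the same limiting rate.
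\end{abstract}

\section{Introduction}
\label{intro}

Codes whose symbols sit on the edges of a graph have been studied by several groups in the last few years (see \cite{a,agk,ccs,kps,yey,yy,z}). A codeword is an undirected graph on $n$ labeled nodes, that is, one bit for each of the $\binom n2$ pairs of nodes. Failures occur at the nodes. When a node fails, the bits of all the pairs containing it are erased, and the task is to rebuild the graph from the subgraph induced on the surviving nodes.

One motivation comes from storage. In associative memories and in some distributed systems, information is attached to the links between units, and the loss of a unit takes all of its links with it \cite{yy}. This is the symmetric version of the loss of whole rows and columns of an array \cite{r}. A second motivation is combinatorial. A linear code corrects $\rho$ node erasures exactly when none of its non-zero graphs has an independent set of $n-\rho$ nodes. Such a code is therefore a large linear space of graphs that all have a property of Ramsey type \cite{kps}.

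We refer to these codes as graph codes. Only $\binom{n-\rho}{2}$ bits survive $\rho$ failures, so the rate for $\rho=\delta n$ is at most $(1-\delta)^2+o(1)$. Yohananov and Yaakobi \cite{yy}, who introduced the model, met this bound over fields of size about $n$. Kopparty, Potukuchi and Sha \cite{kps} showed that random binary linear codes approach it as well. The problem is to approach it with binary codes that are \emph{explicit}, meaning that a generator matrix can be computed in deterministic polynomial time.

For two or three failures there are optimal or almost optimal binary codes of suitable prime lengths \cite{yey,yy}; see \cite{z} for recent work on multiple failures. Codes of alternating or symmetric matrices in the rank metric \cite{dg,s} have redundancy about $\rho n$, which gives rate $1-2\delta$ for $\delta<1/2$. Explicit codes of positive rate for every $\delta<1$ were obtained by concatenation in \cite{kps}. Chen, Cheraghchi and Shagrithaya \cite{ccs} improved their rate to $(1-\sqrt\delta)^4$. To our knowledge these are the best explicit results. At $\delta=1/2$ they give a rate below $0.008$, while the optimum is $0.25$.

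The corresponding problem for rectangular arrays was solved in \cite{ccs}, and the undirected case was left open there. In a rectangular array, all the surviving rows lose the same number of bits. A graph is a triangular array, and the fraction of a row that is lost depends on which nodes have failed.

Unequal losses in the rows of an array are what Integrated Interleaved (II) codes \cite{hapkt} and the Extended Integrated Interleaved (EII) codes of Blaum and Hetzler \cite{bh} are designed for (see also \cite{bz}). In these codes, a chain of nested codes divides each row into layers. Corresponding layers of the different rows form a Reed--Solomon (RS) codeword, so the parities serve whichever rows need them. Two obstacles arise when this idea is applied to graphs. The nested codes in \cite{bh} are MDS, which is impossible over $GF(2)$. Moreover, the number of parities given to each layer is fixed in advance, so the distribution of the erasures among the rows has to be known.

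Staggered Integrated Interleaved (SII) codes remove both obstacles. The MDS chain is replaced by a small family of binary chains. For any erasure pattern, most layers of most chains turn out to be either almost intact or almost entirely lost. We do not know which layers these are, so the rows are shifted against each other, and each RS codeword collects layers of all indices. We obtain explicit binary graph codes correcting $\rho$ node erasures whose dimension is
\[
\binom{n-\rho}{2}-O\!\left(n^{2-1/400}\right)
\]
for all $n$ and $\rho$. Thus the optimal rate is reached, and the gap to it decreases polynomially in $n$. We do not address codes that meet the bound with equality.

Several ingredients besides the II structure come from earlier work. The layers are those of Ar\i kan's polar transform \cite{ar}, with permutations inserted, and the potential function used to analyze them is standard \cite{bgnrs,gx}. Hassani and Urbanke \cite{hu} shifted polar blocks and joined them by RS codes in order to obtain universal codes for memoryless channels. Varying the inner code goes back to Justesen \cite{j} and is central in \cite{ccs}. The contribution here is to make these tools work against worst-case failures with no randomness. The matchings of an expander take the place of independent erasures, and a Hadamard matrix spreads the failures evenly over the RS codewords.

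The rest of the paper has two parts. Section~\ref{SII} defines SII codes on arrays with rows of arbitrary lengths and establishes their erasure-correcting capability, dimension and complexity. Section~\ref{opt} applies them to graphs and hypergraphs, to more general erasure patterns and to node errors. Throughout, $[n]=\{0,1,\ldots,n-1\}$ and logarithms are to base 2.

\section{Staggered Integrated Interleaved (SII) Codes}
\label{SII}

Subsection~\ref{def} contains the definition of the codes together with some examples. Subsection~\ref{dec} gives the decoding algorithm and a condition for its success. Subsection~\ref{dim} deals with the dimension and with the cost of encoding and decoding.

\subsection{Definition of SII Codes}
\label{def}

We begin with the nested codes. For every $h\geq1$ there is a 16-regular bipartite multigraph with $h$ vertices on each side whose eigenvalues, apart from one copy each of $16$ and $-16$, have absolute value at most $2\sqrt{15}<8$ \cite{mss}. It can be computed in deterministic time polynomial in $h$ \cite{c}. Splitting it into perfect matchings gives permutations $\pi_{h,0},\ldots,\pi_{h,15}$ of $[h]$. Let $A_h(j,j')$ be the fraction of them that map $j$ to $j'$. The matrix $A_h$ is doubly stochastic, and
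\begin{equation}
\label{exp}
\|A_hv\|_2\leq\tfrac12\|v\|_2\quad\text{for every real vector $v$ whose entries sum to 0.}
\end{equation}

\begin{definition}
\label{layers}
Let $b\geq1$, $t\geq0$, $L=2^t$, $m=Lb$ and $\sigma=(\sigma_1,\ldots,\sigma_t)\in[16]^t$. To a vector $x\in GF(2)^m$ we assign $L$ \emph{layers} $\Phi_\sigma(x)=(y_0,\ldots,y_{L-1})$, each in $GF(2)^b$. To a set $U\subseteq[m]$ we assign sets $U_0,\ldots,U_{L-1}\subseteq[b]$.

If $t=0$, then $y_0=x$ and $U_0=U$. If $t\geq1$, let $h=m/2$ and $\pi=\pi_{h,\sigma_1}$. For $j\in[h]$, put
\begin{align*}
x^-_j&=x_j\oplus x_{h+\pi(j)},& j\in U^-&\iff j\in U\ \text{ and }\ h+\pi(j)\in U,\\
x^+_j&=x_j,& j\in U^+&\iff j\in U\ \text{ or }\ h+\pi(j)\in U.
\end{align*}
The first $L/2$ layers and sets are those of $x^-$ and $U^-$, and the last $L/2$ are those of $x^+$ and $U^+$. Both halves are taken with respect to $(\sigma_2,\ldots,\sigma_t)$.
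\end{definition}

The map $x\mapsto(x^-,x^+)$ is a linear bijection, hence so is $\Phi_\sigma$. The vectors whose first $\ell$ layers vanish form a code $\cC^\sigma_\ell$. The chain $\cC^\sigma_0\supset\cC^\sigma_1\supset\cdots\supset\cC^\sigma_L=\{0\}$ plays the role of the nested RS codes in \cite{bh}. The set $U$ will be the set of unerased positions of $x$.

\begin{example}
Take $t=1$, $b=2$ and $U=\{0,3\}$. If $\pi$ is the identity, then $y_0=(x_0\oplus x_2,\,x_1\oplus x_3)$ and $y_1=(x_0,x_1)$, while $U_0=\emptyset$ and $U_1=\{0,1\}$. Layer 0 is lost, but once it is supplied from elsewhere, all of layer 1 follows from $x_0$ and $x_3$. If $\pi$ exchanges 0 and 1, then $U_0=U_1=\{0\}$ and each layer is half known. The first outcome is the useful one. No single permutation produces it for every $U$, which is why we use a family.
\end{example}

Next we describe the arrays. Let $M\geq n\geq2$. A \emph{shape} is a set of cells
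\[
\Lambda=\{(u,j):\ u\in[M],\ 0\leq j<\lambda_u\},\qquad\text{where }0\leq\lambda_u\leq n.
\]
The parameters of the code depend on one integer $g\geq1$, as follows:
\begin{equation}
\label{par}
\begin{gathered}
\eps=2^{-g},\qquad t=33g,\qquad L=2^t,\qquad T=L/\eps,\qquad Q=16^tT=\eps^{-166},\\
\nu=\lceil\log M\rceil,\qquad b=2\nu/\eps,\qquad m=Lb,\qquad \mu=\lceil\log b\rceil,\qquad w=1/\eps-\mu.
\end{gathered}
\end{equation}
We call $g$ \emph{admissible} if $w\geq1$ and $Q\leq2^\nu$, and we assume this from now on.

Each layer is protected by a few local parities. Take distinct $\beta_0,\ldots,\beta_{b-1}\in GF(2^\mu)$, and let $\cB$ consist of the binary vectors $y$ with $\sum_jy_j\beta_j^r=0$ for $0\leq r<2\nu$ (here $0^0=1$). This parity-check matrix is Vandermonde, so $\cB$ corrects any $2\nu=\eps b$ erasures. The dimension of $\cB$ is at least $b-2\nu\mu=2\nu w$. Put $\F=GF(2^{2\nu})$ and fix a systematic $GF(2)$-linear encoder $\iota:\F^w\to\cB$.

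For $0\leq i<\lfloor\lambda_u/m\rfloor$, the \emph{segment} $e=(u,i)$ consists of the $m$ cells $(u,im),\ldots,(u,im+m-1)$. There are at most $Mn/m$ segments, and they cover all but at most $Mm$ cells of $\Lambda$. Write $u$ and $i$ with $\nu$ bits each. Their concatenation defines an element $\alpha_e\in\F$, and these elements are distinct.

Now regard $u$ and $i$ as elements of $GF(2^\nu)$ and take the first $\log Q$ coordinates of their product in a fixed basis. We read these bits as a pair $(d,\sigma)\in[T]\times[16]^t$ and call it the \emph{color} of $(u,i)$. The integer $d$ is the \emph{delay}.

\begin{definition}
\label{code}
Let $\kappa\geq0$ be an integer. The data consist of polynomials $f_{L-1},f_L,\ldots,f_{T-1}$ of degree less than $\kappa$ with coefficients in $\F^w$. Set $f_s=0$ for all other $s$. In a segment $e$ of color $(d,\sigma)$ we store the vector $x$ determined by
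\begin{equation}
\label{enc}
\Phi_\sigma(x)=\bigl(\iota(f_d(\alpha_e)),\ \iota(f_{d+1}(\alpha_e)),\ \ldots,\ \iota(f_{d+L-1}(\alpha_e))\bigr).
\end{equation}
Cells outside the segments are set to 0. The resulting arrays form a binary linear code $\cC(\Lambda;g,\kappa)$, which we call a \emph{Staggered Integrated Interleaved (SII) code}.
\end{definition}

\begin{example}
To display the staggering, we ignore (\ref{par}) and take $L=4$ and $T=6$. The table shows which polynomial is evaluated in each layer of a segment of delay $d$.
\[
\begin{array}{c|cccc}
 &y_0&y_1&y_2&y_3\\ \hline
d=0&0&0&0&f_3\\
d=1&0&0&f_3&f_4\\
d=2&0&f_3&f_4&f_5\\
d=3&f_3&f_4&f_5&0\\
d=4&f_4&f_5&0&0\\
d=5&f_5&0&0&0
\end{array}
\]
In an EII code the RS codewords would run down the columns of this table, each with its own redundancy. Here they run along the diagonals and have the same dimension. Everything to the left of an entry $f_s$ is known once the earlier polynomials have been decoded.
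\end{example}

The erasure patterns that we handle are described through the cells that survive.

\begin{definition}
A set $S\subseteq\Lambda$ has $K$ \emph{row types} if there are sets $P_0,\ldots,P_{K-1}\subseteq[n]$, not necessarily distinct, and a map $\tau:[M]\to[K]$ such that $S=\{(u,j)\in\Lambda:\ j\in P_{\tau(u)}\}$.
\end{definition}

\begin{example}
\label{exgraph}
Let $M=n$ and $\lambda_u=u$, and identify the cell $(u,j)$ with the edge $\{u,j\}$. Codes on this shape are graph codes. If the nodes in a set $R$ fail, the surviving cells have two row types: $\emptyset$ for $u\in R$, and $[n]\setminus R$ for $u\notin R$. The same holds for graphs with self-loops, as in \cite{yy}, where $\lambda_u=u+1$.
\end{example}

\begin{example}
\label{exhyper}
Let $2\leq r\leq n$. Index the rows by the $(r-1)$-subsets $u$ of $[n]$, let $\lambda_u=\min u$, and identify $(u,j)$ with $u\cup\{j\}$. The cells are then the edges of the complete $r$-uniform hypergraph. The edges that avoid a set $R$ again have two row types, according to whether or not $u$ meets $R$.
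\end{example}

\subsection{Erasure Decoding of SII Codes}
\label{dec}

The decoding theorem rests on three lemmas. The first one explains the sets $U_\ell$.

\begin{lemma}
\label{succ}
In Definition~\ref{layers}, the entries of $y_\ell$ in the positions $U_\ell$ can be computed from the entries of $x$ in the positions $U$ together with $y_0,\ldots,y_{\ell-1}$. Moreover, $\sum_\ell|U_\ell|=|U|$, and enlarging $U$ can only enlarge each $U_\ell$.
\end{lemma}

\begin{IEEEproof}
We use induction on $t$, the case $t=0$ being trivial. The entries of $x^-$ in $U^-$ are sums of two known bits, which settles $\ell<L/2$. If $\ell\geq L/2$, the layers $y_0,\ldots,y_{L/2-1}$ determine all of $x^-$. For $j\in U^+$ we then know $x_j\oplus x_{h+\pi(j)}$ and one of its two terms, so we know $x^+_j$. The induction hypothesis now applies to $x^+$ and $U^+$. The other two claims hold because $|U^-|+|U^+|=|U|$ and both sets are monotone in $U$.
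\end{IEEEproof}

We say that layer $\ell$ is \emph{good} for $(U,\sigma)$ if $|U_\ell|\geq(1-\eps)b$. Let $G(U,\sigma)$ be the number of good layers. The second lemma says that, on average over $\sigma$, the good layers account for nearly all the unerased bits.

\begin{lemma}
\label{polar}
With the parameters (\ref{par}), every $U\subseteq[m]$ satisfies
\[
\frac{b}{16^t}\sum_{\sigma\in[16]^t}G(U,\sigma)\ \geq\ |U|-\eps m.
\]
\end{lemma}

\begin{IEEEproof}
Let $\phi(z)=\sqrt{z(1-z)}$. Consider one step of Definition~\ref{layers}, applied to an arbitrary set $V\subseteq[2h]$, with $\pi$ chosen uniformly among the 16 permutations. Let $p$ and $p'$ be the densities of $V$ in the two halves of $[2h]$. Put $z=(p+p')/2$ and $\omega=z(1-z)$. The densities of $V^-$ and $V^+$ in $[h]$ are $z-\eta$ and $z+\eta$, where $\eta\geq0$ depends on $\pi$.

The expected size of $V^-$ is $v^{\mathsf T}A_hv'$, where $v$ and $v'$ are the indicator vectors of $V$ in the two halves. Subtracting from these vectors their means and using (\ref{exp}), we get
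\[
z-\E\eta\ \leq\ pp'+\tfrac12\sqrt{p(1-p)p'(1-p')}.
\]
By the inequality of the means, the square root is at most $\frac12\bigl(p(1-p')+p'(1-p)\bigr)=z-pp'$. Since $pp'\leq z^2$, it follows that
\begin{equation}
\label{step}
\E\eta\ \geq\ \tfrac12(z-pp')\ \geq\ \omega/2.
\end{equation}

The function $\psi(\eta)=\frac12\bigl(\phi(z+\eta)+\phi(z-\eta)\bigr)$ is even and concave on $|\eta|\leq\min\{z,1-z\}$, so it is non-increasing for $\eta\geq0$. By Jensen's inequality and (\ref{step}), $\E\psi(\eta)\leq\psi(\omega/2)$.

Put $a_0=1-\omega/4$ and $a_1=\frac12-z$. Then $\phi(z\pm\omega/2)^2=\omega(a_0\pm a_1)$ and $a_1^2=\frac14-\omega$. As $0<a_0\leq1$, we have $\sqrt{a_0^2-a_1^2}\leq a_0-a_1^2/2$. Hence
\[
\psi(\omega/2)^2=\frac\omega2\left(a_0+\sqrt{a_0^2-a_1^2}\right)\leq\omega\left(a_0-\frac{a_1^2}{4}\right)=\frac{15}{16}\,\omega .
\]
So one step multiplies the expected average of $\phi$ by at most $\sqrt{15/16}$.

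Now choose $\sigma$ and $\ell$ uniformly and let $z_\ell=|U_\ell|/b$. The sets obtained after $i-1$ steps depend only on $\sigma_1,\ldots,\sigma_{i-1}$, and $\sigma_i$ is independent of these. The bound for one step can therefore be applied $t$ times. Since $(15/16)^{11}<1/2$ and $t=33g$,
\[
\E\,\phi(z_\ell)\leq(15/16)^{t/2}\leq\eps^{3/2}.
\]
If layer $\ell$ is not good, then $1-z_\ell>\eps$, so $z_\ell\leq\sqrt{z_\ell}\leq\phi(z_\ell)/\sqrt\eps$. In all cases, then, the indicator that layer $\ell$ is good is at least $z_\ell-\phi(z_\ell)/\sqrt\eps$. By Lemma~\ref{succ}, $\E z_\ell=|U|/m$. Thus layer $\ell$ is good with probability at least $|U|/m-\eps$, and we multiply by $m=Lb$.
\end{IEEEproof}

The third lemma says that every color appears about equally often in the sets of segments that concern us. Its first step is Lindsey's lemma on Hadamard matrices (see \cite{cg}).

\begin{lemma}
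\label{color}
Let $\tau:[M]\to[K]$ and $I_0,\ldots,I_{K-1}\subseteq[\lfloor n/m\rfloor]$. Let $Z$ be the set of segments $(u,i)$ with $i\in I_{\tau(u)}$. Then each color occurs in $Z$ at least
\[
|Z|/Q-\nu M\sqrt{2Kn/m}
\]
times.
\end{lemma}

\begin{IEEEproof}
Consider first a rectangle $A\times B$ with $A,B\subseteq GF(2^\nu)$. Expand the indicator of a given color in the characters of $GF(2)^{\log Q}$. It equals $1/Q$ plus $Q-1$ terms of the form $\pm(-1)^{\theta(ui)}/Q$, where $\theta$ is a non-zero $GF(2)$-linear functional on $GF(2^\nu)$. The matrix $\bigl((-1)^{\theta(ui)}\bigr)_{u,i}$ has orthogonal rows of norm $2^{\nu/2}\leq\sqrt{2M}$. So the color occurs in $A\times B$ at least
\begin{equation}
\label{lindsey}
|A||B|/Q-\sqrt{2M|A||B|}
\end{equation}
times.

Next we cut $Z$ into rectangles. Let $n_u=\lfloor\lambda_u/m\rfloor<2^\nu$. We have $i<n_u$ exactly when, at the most significant bit where the two numbers differ, $i$ has a 0 and $n_u$ has a 1. Classify the elements of $Z$ by the position of this bit, by the common bits above it, and by $\tau(u)$. Each class is a rectangle $A\times B$.

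Fix one of the $\nu$ positions. The sets $A$ of its classes are disjoint, and each $i$ lies in at most $K$ of the sets $B$. By the Cauchy--Schwarz inequality, the sum of $\sqrt{|A||B|}$ over these classes is at most $\sqrt{M\cdot Kn/m}$. Adding (\ref{lindsey}) over all the classes gives the result.
\end{IEEEproof}

For $K\geq1$ and $X\geq0$, define
\[
\Gamma(K,X)=\eps Mn+Mm+Q\nu M\sqrt{2Kmn}+TbX .
\]

\begin{theorem}
\label{main}
Consider an array in $\cC(\Lambda;g,\kappa)$ with some cells erased. Assume that there is a set $S\subseteq\Lambda$ with $K$ row types such that at most $X$ cells of $S$ are erased and
\begin{equation}
\label{cond}
Tb\kappa\leq|S|-\Gamma(K,X).
\end{equation}
Then the data can be recovered.
\end{theorem}

\begin{IEEEproof}
We recover the polynomials in increasing order of $s$. Those with $s<L-1$ are zero. Let $L-1\leq s\leq T-1$ and assume that all the earlier polynomials are known.

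Call a segment $e$ of color $(d,\sigma)$ \emph{useful} if $\ell=s-d$ lies in $[L]$ and layer $\ell$ is good for $(U,\sigma)$, where $U$ is the set of unerased positions of $e$. By (\ref{enc}), layers $0,\ldots,\ell-1$ of such a segment are given by $f_d,\ldots,f_{s-1}$. Lemma~\ref{succ} then gives all but at most $\eps b$ bits of layer $\ell$, and the code $\cB$ gives the others. Thus we obtain $f_s(\alpha_e)$. The points $\alpha_e$ are distinct, so $f_s$ can be interpolated if there are at least $\kappa$ useful segments. It remains to count them.

For $e=(u,i)$, let $S_e\subseteq[m]$ be the set of positions of $e$ that belong to $S$. It depends only on $\tau(u)$ and $i$. For $\ell\in[L]$ and $\sigma\in[16]^t$, let $Z_{\ell,\sigma}$ be the set of all segments $e$, of any color, for which layer $\ell$ is good for $(S_e,\sigma)$. This set has the form required in Lemma~\ref{color}.

Since $s-\ell\in[T]$, the pair $(s-\ell,\sigma)$ is a color, and distinct pairs $(\ell,\sigma)$ give distinct colors. By the monotonicity in Lemma~\ref{succ}, a segment of $Z_{\ell,\sigma}$ with color $(s-\ell,\sigma)$ is useful unless it contains an erased cell of $S$. At most $X$ segments contain such a cell. By Lemma~\ref{color}, the number $Y$ of useful segments therefore satisfies
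\[
Y\ \geq\ \frac1Q\sum_{\ell,\sigma}|Z_{\ell,\sigma}|-16^tL\,\nu M\sqrt{2Kn/m}-X .
\]
We multiply by $Tb$ and use $Q=16^tT$ and $m=Lb$. This gives
\[
TbY\ \geq\ \sum_e\frac{b}{16^t}\sum_\sigma G(S_e,\sigma)-Q\nu M\sqrt{2Kmn}-TbX .
\]
By Lemma~\ref{polar}, the sum over $e$ is at least $\sum_e(|S_e|-\eps m)\geq|S|-Mm-\eps Mn$. Hence $TbY\geq|S|-\Gamma(K,X)$, and $Y\geq\kappa$ by (\ref{cond}).
\end{IEEEproof}

The decoder in this proof uses only the locations of the erasures. The set $S$ and its row types enter the analysis alone.

\subsection{Dimension, Encoding and Complexity of SII Codes}
\label{dim}

\begin{theorem}
\label{dimension}
Let $N\leq|\Lambda|$, $K\geq1$ and $X\geq0$, and take $\kappa=\max\{0,\lfloor(N-\Gamma(K,X))/(Tb)\rfloor\}$. Then $\cC(\Lambda;g,\kappa)$ can be decoded whenever all but at most $X$ cells survive of some set having $K$ row types and at least $N$ cells. Its dimension is at least $N-\gamma Mn$, where
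\begin{equation}
\label{gamma}
\gamma=(\mu+2)\eps+\frac{2\nu\eps^{-34}}{n}+2\nu^{3/2}\eps^{-183}\sqrt{\frac Kn}+\frac{2\nu\eps^{-35}(X+1)}{Mn}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
From (\ref{par}), $m=2\nu\eps^{-34}$ and $Tb=2\nu\eps^{-35}$. Substituting these values shows that
\[
\gamma Mn=\Gamma(K,X)+Tb+(\mu+1)\eps Mn .
\]
If $\kappa=0$, the code is $\{0\}$ and $N<\gamma Mn$, so there is nothing to prove. Otherwise the first claim is Theorem~\ref{main}. Applying it with $S=\Lambda$ shows that the encoding is injective. The dimension is therefore
\[
(T-L+1)\,\kappa\cdot2\nu w\ \geq\ (1-\eps)(1-\eps\mu)\,Tb\kappa\ \geq\ Tb\kappa-(\mu+1)\eps Mn,
\]
where we used $Tb\kappa\leq N\leq Mn$. Finally, $Tb\kappa\geq N-\Gamma(K,X)-Tb$.
\end{IEEEproof}

\begin{lemma}
\label{time}
Consider the code of Theorem~\ref{dimension}. After a deterministic precomputation of time polynomial in $m$, encoding and decoding take time $Mn(\log M)^{O(1)}$. Given $\kappa$ and $\lambda_u$, any entry of a generator matrix in the column of a cell $(u,j)$ can be computed in time polynomial in $m$.
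\end{lemma}

\begin{IEEEproof}
The precomputation produces the permutations \cite{c}, the finite fields \cite{sh} and a systematic parity-check matrix of $\cB$. We may assume that $m\leq n$, since otherwise there are no segments.

The maps $\Phi_\sigma$ and $\Phi_\sigma^{-1}$ take $O(mt)$ operations per segment. So does the whole recursion in Lemma~\ref{succ} if the intermediate vectors are stored. The code $\cB$ has at most $2\nu\mu$ parities, so it is encoded and decoded in time $b(\log M)^{O(1)}$ per layer. Evaluation and interpolation of polynomials take quasi-linear time \cite[Ch.~10]{gg}, and the values and the coefficients involved occupy at most $Mn$ bits each. This proves the first claim.

A row of the generator matrix corresponds to data in which a single coefficient of a single $f_s$ is a basis vector of $\F^w$ over $GF(2)$. To find its entry in a given cell, we compute the color of the segment $e$ containing that cell and one power of $\alpha_e$, and we solve (\ref{enc}).
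\end{IEEEproof}

\section{Graph Codes and Optimality}
\label{opt}

Subsection~\ref{upper} recalls the upper bound on the dimension. Subsection~\ref{constr} shows that SII codes meet it asymptotically, for node erasures and for several more general patterns. Subsection~\ref{errors} treats node errors, and Subsection~\ref{perf} compares the codes with other constructions.

\subsection{Upper Bound on the Dimension}
\label{upper}

If a code can be decoded from a set of $N$ cells, its projection on those cells is injective, so its dimension is at most $N$. For a graph code correcting $\rho$ node erasures, this is the bound $\binom{n-\rho}{2}$ of \cite{kps,yy}.

Over $GF(2)$, this bound can be approached only if the erasure patterns are restricted. Indeed, a binary code that can be decoded from \emph{any} half of its cells has minimum distance greater than half its length. By the Plotkin bound, its dimension is then at most logarithmic in the length.

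\subsection{Asymptotically Optimal Graph Codes}
\label{constr}

\begin{theorem}
\label{shape}
Fix $C\geq1$. For every shape $\Lambda$ with $n\leq M\leq n^C$ and every $N\leq|\Lambda|$, there is an explicit binary linear code on $\Lambda$ of dimension at least
\[
N-O\!\left(Mn^{1-1/400}\right)
\]
that can be decoded from every set of at least $N$ cells with two row types. After a polynomial precomputation, encoding and decoding take time $Mn(\log n)^{O(1)}$. The implied constants depend only on $C$.
\end{theorem}

\begin{IEEEproof}
For bounded $n$ the zero code will do, so let $n$ be large. Take $g=\lfloor(\log n)/380\rfloor$. Then $n^{-1/380}\leq\eps<2n^{-1/380}$, and both $\nu$ and $\mu$ are $O(\log n)$. In particular $w\geq1$ and $Q\leq n^{166/380}\leq2^\nu$, so $g$ is admissible.

Apply Theorem~\ref{dimension} with $K=2$ and $X=0$. Up to powers of $\log n$ and constants, the four terms of (\ref{gamma}) are at most
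\[
n^{-1/380},\qquad n^{34/380-1},\qquad n^{183/380-1/2}=n^{-7/380},\qquad n^{35/380-2}.
\]
Hence $\gamma=O(n^{-1/400})$. The running times follow from Lemma~\ref{time}.
\end{IEEEproof}

Together with Example~\ref{exgraph}, this gives the result announced in Section~\ref{intro}.

\begin{corollary}
\label{graph}
For all $0\leq\rho\leq n$ there is an explicit binary linear graph code on $n$ nodes that corrects any $\rho$ node erasures and has dimension
\[
\binom{n-\rho}{2}-O\!\left(n^{2-1/400}\right),
\]
with an absolute implied constant. For $\rho=\lfloor\delta n\rfloor$ its rate is $(1-\delta)^2-O(n^{-1/400})$.
\end{corollary}

The fraction $\delta$ need not be constant. The dimension is $(1-o(1))\binom{n-\rho}{2}$ whenever the number $n-\rho$ of surviving nodes grows faster than $n^{1-1/800}$.

\begin{example}
A code is \emph{strongly explicit} if each entry of a generator matrix can be computed in time $(\log n)^{O(1)}$. This is the notion used in \cite{ccs}. Take $g=\lceil\log\log n\rceil$, which is admissible for large $n$. Then $m=(\log n)^{O(1)}$, so the graph code is strongly explicit by Lemma~\ref{time}. By (\ref{gamma}), its rate is $(1-\delta)^2-O(\log\log n/\log n)$.
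\end{example}

\begin{example}
For fixed $r$, Theorem~\ref{shape} and Example~\ref{exhyper} give codes on $r$-uniform hypergraphs that correct $\rho$ node erasures and have dimension $\binom{n-\rho}{r}-O(n^{r-1/400})$. Their rate tends to the optimal value $(1-\delta)^r$.

For $n\times n$ arrays, Theorem~\ref{shape} gives a single code of dimension $N-O(n^{2-1/400})$ that corrects $\rho_1$ rows together with $\rho_2$ columns for every pair with $(n-\rho_1)(n-\rho_2)\geq N$. The optimal rate for one prescribed pair was obtained in \cite{ccs}.
\end{example}

The erased edges need not come from failed nodes. A family of subsets of $[n]$ has \emph{VC dimension} at most $v$ if there is no set of $v+1$ points all of whose subsets are traces of members of the family. The VC dimension of a graph is that of its family of neighborhoods. It is bounded for the edges at a set of nodes, and also for cliques, cuts and interval graphs.

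\begin{theorem}
\label{vc}
Fix $v\geq1$. For every $n$ and $N\leq\binom n2$, there is an explicit binary linear graph code of dimension at least $N-O(n^{2-1/(400+36v)})$ with the following property. It can be decoded in polynomial time whenever at least $N$ edges survive and the erased edges form a graph of VC dimension at most $v$.
\end{theorem}

\begin{IEEEproof}
We use Haussler's packing theorem \cite{h}: in a family of subsets of $[n]$ of VC dimension at most $v$, any subfamily whose pairwise symmetric differences have size more than $\xi n$ has at most $c_v\xi^{-v}$ members. Here $0<\xi\leq1$, and $c_v$ depends only on $v$.

Let $n$ be large and take $g=\lfloor(\log n)/(380+36v)\rfloor$, which is admissible as before. Put $\xi=\eps^{36}$, $K=\lceil c_v\xi^{-v}\rceil$ and $X=\xi n^2$. Use the code of Theorem~\ref{dimension} on the shape of Example~\ref{exgraph}, with $N-X$ in place of $N$.

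Given the graph of erased edges, choose a maximal subfamily of its neighborhoods with pairwise symmetric differences of size more than $\xi n$. It has at most $K$ members, and every neighborhood differs from one of them in at most $\xi n$ points. Take their complements as row types. This defines a set $S$ with $K$ row types that differs from the set of surviving cells in at most $X$ cells. Thus $|S|\geq N-X$, at most $X$ cells of $S$ are erased, and decoding succeeds.

Up to powers of $\log n$, the third term of (\ref{gamma}) is $O(\eps^{-183-18v}n^{-1/2})=O(\eps^7)$, and the other three are $O(\eps)$. Since also $X\leq\eps n^2$, the bound on the dimension follows.
\end{IEEEproof}

\subsection{Error and Erasure Decoding of Graph Codes}
\label{errors}

A node is \emph{in error} if the bits on its edges may have been changed arbitrarily, the decoder not knowing which node it is. The decoder of Theorem~\ref{main} does not handle errors. They can be handled by one concatenation step in the manner of Alon, Edmonds and Luby \cite{ael}, at the price of slower convergence of the rate.

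\begin{theorem}
\label{err}
Fix $0<\delta<1$. There are explicit binary linear graph codes on $n$ nodes, of rate $(1-\delta)^2-o(1)$, that correct in polynomial time any $\rho_1$ node errors together with $\rho_2$ node erasures whenever $2\rho_1+\rho_2\leq\delta n$.
\end{theorem}

\begin{IEEEproof}
Let $n$ be large, let $h=\lceil\log n\rceil$, and let $p$ be the largest prime with $hp\leq n$. By the prime number theorem $hp=(1-o(1))n$, and in particular $p\geq h$. Label $hp$ of the nodes by $[h]\times GF(p)$. For $a,c\in GF(p)$, call $\{(i,ai+c):i\in[h]\}$ a \emph{block}. Two distinct blocks share at most one node, so the $p^2$ blocks have disjoint sets of edges.

Let $\rho_0=\lfloor\delta n/p+h^{2/3}\rfloor=(\delta+o(1))h$. Corollary~\ref{graph} gives an inner code on $h$ nodes that corrects $\rho_0$ node erasures and has dimension $k_0=((1-\delta)^2-o(1))h^2/2$. For large $n$ we have $2^{k_0}\geq p^2$. Take an RS code of length $p^2$ over $GF(2^{k_0})$ with $2\lceil p^2h^{-1/3}\rceil$ parities. Encode each of its symbols with the inner code on one block, and set all other edges to 0. The dimension is $(1-o(1))p^2k_0=((1-\delta)^2-o(1))n^2/2$.

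Give weight 2 to the nodes in error, weight 1 to the erased nodes and weight 0 to the rest. The weight of a random block is a sum of $h$ pairwise independent variables with values in $[0,2]$. Its mean is at most $\delta n/p$ and its variance is at most $h$. By Chebyshev's inequality, at most $p^2h^{-1/3}$ blocks have weight greater than $\rho_0$.

In a block whose set of erased nodes is $R$, try every set $E$ of other nodes with $2|E|+|R|\leq\rho_0$. Solve a linear system to look for an inner codeword that agrees with the received bits on all edges avoiding $E\cup R$. Output the first one found, or zero if there is none. This takes time $2^hh^{O(1)}=n^{O(1)}$.

If the block has weight at most $\rho_0$, its true set $E_0$ of nodes in error is among those tried, so a codeword is found. Any codeword found agrees with the stored one on the edges avoiding $E\cup E_0\cup R$. This set has at most $\rho_0$ nodes, so the two are equal. The RS decoder corrects the remaining blocks.
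\end{IEEEproof}

\subsection{Comparison with Other Codes}
\label{perf}

The table gives the limiting rates of explicit binary graph codes that correct a fraction $\delta$ of node erasures. Its last column coincides with the upper bound.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\delta$&Rank metric \cite{dg,s}&Concatenation \cite{ccs}&SII codes\\
\hline
$0.10$&$0.80$&$0.2186$&$0.8100$\\
$0.25$&$0.50$&$0.0625$&$0.5625$\\
$0.50$&$0$&$0.0074$&$0.2500$\\
$0.75$&$0$&$0.0003$&$0.0625$\\
\hline
\end{tabular}
\end{center}

These figures are asymptotic. We have not optimized the exponent $1/400$, and the lengths required by (\ref{par}) are far beyond any practical system. Rank-metric codes lose only about $\rho^2/2$ bits against the upper bound, so they remain preferable when $\rho$ is below roughly $n^{1-1/800}$.

The concatenation in Theorem~\ref{err} would also reach the limiting rate with a shorter inner code found by exhaustive search. Its gap, however, decreases only like a power of $1/\log n$. The polynomial gap in Corollary~\ref{graph} and the generality of Theorems~\ref{shape} and~\ref{vc} come from the nested codes and their staggered interleaving.

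There is still room in the second-order term. A union bound over the sets of failed nodes shows that some binary linear code comes within $n+1$ bits of the upper bound. We do not know how to match this explicitly.

\section{Conclusions}

We have introduced SII codes, a binary form of Integrated Interleaved codes in which the nested codes vary from one segment to another and the RS codewords run diagonally through the layers. They behave almost like MDS codes on every erasure pattern with few row types, whatever the lengths of the rows. As a result, we obtained explicit binary graph codes of the optimal rate $(1-\delta)^2$, with a polynomially small gap and with quasi-linear encoding and erasure decoding. We extended the result to hypergraphs and to patterns of bounded VC dimension, and we showed that node errors can be corrected efficiently at the same limiting rate.

\end{document}
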